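# Limit theory for the number of mixed Nash equilibria of a large Gaussian game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a two-player game with $n$ strategies per player and independent standard Gaussian payoffs. The number of its pure Nash equilibria is known to be asymptotically Poisson. We find the limit law of the number of equilibria in which each player mixes $k$ strategies, for all $k=o(\log n/\log\log n)$ outside a window of width $O(\log\log n)$. The Poisson law persists, in total variation, up to the sharp threshold $k=\frac{e}{2\sqrt\pi}\sqrt{\log n}$. Beyond the threshold the variance is much larger than the mean. The standardized count is then asymptotically Gaussian with variance $\Phi(k^{3/2}/\log n)$, where $\Phi$ is the normal distribution function.

## 1 Introduction

### 1.1 Context

The question of how many Nash equilibria a typical game has goes back to Goldberg, Goldman and Newman [7] and Dresher [6]. For pure equilibria it is well understood. With independent continuous payoffs, their number converges in law to a Poisson variable of mean one, see Powers [9] and Stanford [13]. Rinott and Scarsini [11] treated dependent payoffs by Stein's method.

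Much less is known about mixed equilibria. McLennan and Berg [8] computed their mean number in Gaussian games, after work of Berg and Weigt [3] based on statistical mechanics. Bárány, Vempala and Vetta [2] described the equilibria of a given support size through the facets of random polytopes. They deduced that an equilibrium with supports of size at most two exists with probability tending to one.

These results leave open the distribution of the number of equilibria with supports of size $k$. To our knowledge, no limit law has been obtained for any $k\ge2$. We solve this problem for every fixed $k$ and for $k$ growing almost as fast as $\log n$, apart from a narrow critical window.

### 1.2 Model

Let $A$ and $B$ be independent $n\times n$ matrices with independent standard Gaussian entries. They give the payoffs of the row player and of the column player. The game is almost surely nondegenerate, so the two supports of an equilibrium have the same size and determine it.

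Let $N=N_{n,k}$ be the number of equilibria with supports of size $k$, and let $\lambda=\mathbb E N$. Throughout, $k=k(n)\ge1$ satisfies
$$k=o(\log n/\log\log n).\tag{1.1}$$
In this range, see Proposition 2.4,
$$\lambda\sim \frac{(\pi\log n)^{k-1}}{k}.\tag{1.2}$$

### 1.3 Main results

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, let $\bar\Phi=1-\Phi$, and put
$$k_*=\frac{e}{2\sqrt\pi}\sqrt{\log n}.$$
The first theorem extends the classical Poisson law to mixed equilibria.

**Theorem 1.1.** *There is an absolute constant $C$ such that, if $1\le k\le k_*-C\log\log n$, then*
$$d_{TV}\big(N,\mathrm{Poisson}(\lambda)\big)=O\big((\log n)^{-1/2}\big),\qquad \operatorname{Var}N=\lambda\Big(1+O\big((\log n)^{-1/2}\big)\Big).$$
*If moreover $k\ge2$, then*
$$\sup_x\Big|\mathbb P\Big(\frac{N-\lambda}{\sqrt\lambda}\le x\Big)-\Phi(x)\Big|=O\big((\log n)^{-1/2}\big).$$

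The second theorem shows that $k_*$ is sharp and describes the regime beyond it.

**Theorem 1.2.** *There is an absolute constant $C$ such that, if $k\ge k_*+C\log\log n$ and (1.1) holds, then $\operatorname{Var}N/\lambda\to\infty$ and*
$$\operatorname{Var}N=\Big(\frac{2\pi k}{e}\Big)^{2k}\exp\Big(O\Big(\log\log n+\frac{k^2}{\log n}\Big)\Big).$$
*Moreover,*
$$\frac{N-\lambda}{\sqrt{\Phi(k^{3/2}/\log n)\,\operatorname{Var}N}}\ \longrightarrow\ \mathcal N(0,1)\quad\text{in law.}$$

In this regime the total variation distance to $\mathrm{Poisson}(\lambda)$ therefore tends to one. The usual standardization $(N-\lambda)/\sqrt{\operatorname{Var}N}$ converges to $\mathcal N(0,1/2)$ when $k=o((\log n)^{2/3})$, and to $\mathcal N(0,1)$ when $k/(\log n)^{2/3}\to\infty$.

The proofs have three steps.

- We write $N$ as a sum of indicators, one for each pair of supports. Indicators with disjoint supports are independent.
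- We show that the contribution of two overlapping equilibria is localized at small angles between their strategies. Below $k_*$ all overlaps are negligible, and the Chen–Stein method applies.
- Above $k_*$, the dominant pairs share exactly one row and one column. We approximate $N$ by a sum of $n^2$ independent variables, one for each cell of the game. Part of the variance of this sum is carried by values too large to appear in the sample.

The facet description of equilibria is taken from [2]. The scales used for heights and angles are those of the parabolic scaling of Gaussian polytopes, see Calka and Yukich [5]. The approximation in the third step is a form of Hájek's projection method. A similar loss of half the variance occurs at a critical temperature of the random energy model, see Bovier, Kurkova and Löwe [4].

### 1.4 Outline

- Section 2 sets up the scaling and the scores, and computes the mean.
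- Section 3 bounds the contribution of overlapping equilibria.
- Section 4 finds the asymptotic profile of the score of a cell.
- Section 5 proves the two theorems.
- Section 6 lists the cases that remain open.

## 2 Rescaling and scores

Put $L=\sqrt{2\log n}$, so that (1.1) reads $k\log L=o(L^2)$. We always take $n$ large. The letters $c,C$ denote positive absolute constants whose values may vary. A factor $L^{O(1)}$ lies between $L^{-C}$ and $L^C$.

### 2.1 Scaling of heights and angles

We measure a height $v$ by $t=t(v)=n\bar\Phi(v)$, and an angle $\theta$ by $L\theta$. Define $v_0$ by $t(v_0)=L^4$. The usual Gaussian tail estimates give
$$L-C\frac{\log L}{L}\le v_0\le L,\qquad\text{hence}\qquad (v_0/L)^k\to1 .\tag{2.1}$$
For every real $v$,
$$vt\le n\varphi(v)\le Lt+1.\tag{2.2}$$
The second inequality holds because $\varphi(v)-L\bar\Phi(v)=\int_v^\infty(x-L)\varphi(x)\,dx\le\varphi(L)\le1/n$.

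**Lemma 2.1.** *For real $m\in[1,2k]$ and $\gamma\in[1/2,2]$,*
$$\int (n\varphi(v))^m e^{-\gamma(n-2k)\bar\Phi(v)}\,dv\le CL^{m-1}\Gamma(m)\gamma^{-m}.\tag{2.3}$$
*Moreover,*
$$\int (n\varphi(v))^k\Phi(v)^{n-k}\,dv\sim L^{k-1}(k-1)!.\tag{2.4}$$

*Proof.* Change the variable to $t$ and put $\gamma'=\gamma(1-2k/n)$. By (2.2), the first integral is at most
$$\int_0^\infty(Lt+1)^{m-1}e^{-\gamma't}\,dt\le e^{\gamma'/L}L^{m-1}\Gamma(m)(\gamma')^{-m}.$$
This gives (2.3) and the upper bound in (2.4).

For the lower bound, keep only $t\le L^4$. There $n\varphi(v)\ge v_0t$ and $\Phi(v)^{n-k}=(1+o(1))e^{-t}$. Conclude with (2.1), since a Gamma variable of shape $k$ is at most $L^4$ with probability tending to one. ∎

For independent standard Gaussian variables $Z_1,Z_2$, set
$$\Phi_\theta(v,v')=\mathbb P(Z_1\le v,\ Z_1\cos\theta+Z_2\sin\theta\le v').$$

**Lemma 2.2.** *Let $0<\theta<\pi$ and $v_0\le v\le v'$, and write $v'=v\cos\theta+w\sin\theta$. Then:*

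1. *$w\ge v\tan(\theta/2)\ge L\theta/4$.*
2. *If $L\theta\le1$ and $w\le1$, then $1-\Phi_\theta(v,v')\ge(1+cL\theta)\bar\Phi(v)$.*
3. *$1-\Phi_\theta(v,v')\ge(1-e^{-L^2\theta^2/32})\big(\bar\Phi(v)+\bar\Phi(v')\big)$.*

*Proof.* The first claim follows from $v'\ge v\ge L/2$.

For the second, the event $\{v-\tan\theta<Z_1\le v,\ Z_2>2\}$ is disjoint from $\{Z_1>v\}$ and forces $Z_1\cos\theta+Z_2\sin\theta>v'$. Its probability is at least $\theta\varphi(v)\bar\Phi(2)\ge cL\theta\bar\Phi(v)$.

For the third, if both variables exceed their levels, then their sum exceeds $2v$. This has probability
$$\bar\Phi\big(v/\cos(\theta/2)\big)\le\bar\Phi(v)e^{-v^2\tan^2(\theta/2)/2},$$
because $\bar\Phi/\varphi$ is decreasing. Now use inclusion–exclusion and the first claim. ∎

### 2.2 Hyperplanes through Gaussian points

For $a\ge1$ and $z$ in a Euclidean space of dimension $a$, let
$$\kappa(z)=\frac{\mathbb E|\xi-\sqrt a\,z|}{\mathbb E|\xi|},$$
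where $\xi$ is standard Gaussian in that space. For $a=0$, let $\kappa=1$.

The function $\kappa$ is radial and convex. It is $2$-Lipschitz, since $\mathbb E|\xi|\ge\sqrt{2a/\pi}$. We have
$$\kappa(z)\le1+2|z|,\qquad \mathbb E\kappa(\xi)=\sqrt{a+1}.\tag{2.5}$$

**Lemma 2.3.** *Fix $z\in\mathbb R^{a+1}$ and consider the hyperplane through $z$ and $a$ independent standard Gaussian points. For measurable $F\ge0$, the expected sum of $F$ over its two unit normals is*
$$2\,\mathbb E\big[F(y)\,e^{-av^2/2}\kappa(z-vy)\big],$$
*where $y$ is uniform on the unit sphere and $v=\langle z,y\rangle$.*

*Proof.* The case $a=0$ is immediate. Let $a\ge1$. The linear Blaschke–Petkantschin formula [12, Theorem 7.2.1] decomposes Lebesgue measure on $a$-tuples in $\mathbb R^{a+1}$, up to a constant, into a uniform normal $y$ and Lebesgue measure on $a$-tuples in $y^\perp$ weighted by the absolute determinant.

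Apply it with origin $z$. The density of the normal is proportional to
$$e^{-av^2/2}\,\mathbb E|\det(\xi_1-z^\perp,\dots,\xi_a-z^\perp)|,$$
where $z^\perp=z-vy$ and the $\xi_i$ are standard Gaussian in $y^\perp$. An orthogonal transformation of the indices turns these columns, in law, into $\xi_1-\sqrt a\,z^\perp,\xi_2,\dots,\xi_a$. So the expected determinant is proportional to $\kappa(z^\perp)$. The constant does not depend on $z$, and $z=0$ identifies it. ∎

### 2.3 Scores and correlation functions

Let $S$ be a set of $k$ rows and $T$ a set of $k$ columns. Let $\alpha_{S,T}$ be the event that, for some unit vector $y\in\mathbb R^T$ with positive coordinates and some $v\in\mathbb R$,
$$(Ay)_i=v\quad(i\in S),\qquad (Ay)_i<v\quad(i\notin S).$$
Define $\beta_{S,T}$ in the same way from $B$, exchanging rows and columns. Almost surely,
$$N=\sum_{S,T}I_{S,T},\qquad I_{S,T}=\mathbf 1(\alpha_{S,T}\cap\beta_{S,T}).$$
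The event $\alpha_{S,T}$ depends only on the columns $T$ of $A$, and $\beta_{S,T}$ only on the rows $S$ of $B$. Let $p=p_n$ be their common probability. With $\mu=\binom nkp$ we have $\lambda=\mu^2$.

For fixed $k$, the next statement amounts to Raynaud's formula [10] for the mean number of facets of a Gaussian polytope.

**Proposition 2.4.** *We have $\mu\sim k^{-1/2}(\pi L^2/2)^{(k-1)/2}$. In particular (1.2) holds, and both $\lambda$ and $n^kp$ are $n^{o(1)}$.*

*Proof.* Apply Lemma 2.3 with $a=k-1$, taking for $z$ one row of $S$ restricted to $T$. By (2.5),
$$p=2^{1-k}\sqrt k\,(2\pi)^{(k-1)/2}\int\varphi(v)^k\Phi(v)^{n-k}\,dv.$$
Now use (2.4) and $\binom nk\sim n^k/k!$. ∎

It follows that
$$(2\pi k/e)^{2k}=L^{O(1)}\,\lambda\,(k/k_*)^{2k}.\tag{2.6}$$

Two pairs of supports have *overlap* $(r,s)$ if $|S\cap S'|=r$ and $|T\cap T'|=s$. Let $M_r$ be the number of ordered pairs $(S,S')$ with $|S\cap S'|=r$. Define the correlation function
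$$W(r,s)=M_r\,\mathbb P(\alpha_{S,T}\cap\alpha_{S',T'}).$$
The sum of $\mathbb E[I_{S,T}I_{S',T'}]$ over all pairs with overlap $(r,s)$ equals $W(r,s)W(s,r)$. Pairs with overlap $(0,0)$ are independent. Hence
$$\operatorname{Var}N=\lambda+\Delta-\Delta',\qquad \Delta=\sum_{(r,s)\ne(0,0),(k,k)}W(r,s)W(s,r),\tag{2.7}$$
where $\Delta'$ is the sum of $p^4$ over the pairs with overlap other than $(0,0)$. These form a proportion at most $2k^2/n$ of all pairs, so
$$\Delta'\le 2k^2\lambda^2/n=n^{-1+o(1)}.\tag{2.8}$$

Finally, for $1\in S$ and $1\in T$, let
$$f(x)=\binom{n-1}{k-1}\mathbb P(\alpha_{S,T}\mid A_{11}=x),\qquad \Sigma=n\,\mathbb Ef(A_{11})^2.$$
Then $\mathbb Ef(A_{11})=k\mu/n$. The *score of the cell* $(i,j)$ is $f(A_{ij})f(B_{ij})$. It is the expected number of equilibria of size $k$ using row $i$ and column $j$, given the two payoffs in that cell.

## 3 Localization

We first dispose of the pairs that share only rows or only columns.

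**Lemma 3.1.** *Uniformly in $1\le s\le k$, we have $W(0,s)W(s,0)\le n^{-1+o(1)}$.*

*Proof.* Disjoint sets of columns give independent events, so $W(s,0)\le n^{2k-1}p^2=n^{-1+o(1)}$.

If $S\cap S'=\varnothing$, choose disjoint sets of $\lfloor n/2\rfloor$ rows containing $S$ and $S'$ respectively. For each event, keep only the constraints coming from its own set of rows. This gives $W(0,s)\le n^{2k}p_{\lfloor n/2\rfloor}^2=n^{o(1)}$. ∎

In the rest of this section, $r,s\ge1$ and $(r,s)\ne(k,k)$. We write
$$a=k-r,\qquad b=k-s,\qquad j=a+b\ge1.$$

### 3.1 Reduction to an angle

View the rows of $A$ as points of $\mathbb R^{T\cup T'}$, a space of dimension $k+b$. The rows of $S$ determine, up to sign, a unit vector $y\in\mathbb R^T$ with which they all have the same scalar product $v$. Define $(y',v')$ likewise, and let $\theta$ be the angle between $y$ and $y'$. Almost surely $0<\theta<\pi$.

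For a set $D$ of angles, put
$$W_D=M_r\,\mathbb E\sum\mathbf 1\{y>0,\ y'>0,\ \min(v,v')\ge v_0,\ \theta\in D\}\,\Phi_\theta(v,v')^{n-2k}.\tag{3.1}$$
The sum is over the four choices of signs, and positivity refers to the coordinates in $T$ and in $T'$ respectively.

At least $n-2k$ rows lie outside $S\cup S'$. The case $\min(v,v')<v_0$ contributes at most $n^{2k}e^{-L^4/2}$ to $W(r,s)$. Therefore
$$W(r,s)\le W_{(0,\pi)}+e^{-L^4/4}.\tag{3.2}$$

Let $E$ be the orthogonal complement of the differences of the $r$ shared rows. It is a uniformly distributed subspace of dimension $j+1$. The shared rows have a common projection $z$ on $E$. Their average is independent of their differences, so given $E$ the vector $z$ is centered Gaussian in $E$ with covariance $r^{-1}\mathrm{Id}$. The subspaces
$$E_1=E\cap\mathbb R^T,\qquad E_2=E\cap\mathbb R^{T'}$$
have dimension $a+1$ and contain $y$ and $y'$ respectively.

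We now introduce a *reference law*. Under it, given $E$, the vectors $z,y,y'$ are independent, and $y,y'$ are uniform on the unit spheres of $E_1,E_2$. As before, $v=\langle z,y\rangle$ and $v'=\langle z,y'\rangle$. Write $v'=v\cos\theta+w\sin\theta$. Then $v$ and $w$ are independent $\mathcal N(0,1/r)$ variables, independent of $(E,y,y')$. Denote this law by $\mathbb P_0$, and set
$$q(\theta)=n^{k+a}\,\mathbb E_0\Big[(1+w^2)e^{-a(v^2+v'^2)/2}\Phi_\theta(v,v')^{n-2k}\mathbf 1\{v_0\le v\le v'\}\ \Big|\ \theta\Big].$$

**Lemma 3.2.** *For every $D$,*
$$W_D\le\frac{Cj\,2^{-k-b}}{r!\,a!^2}\ \mathbb E_0\big[q(\theta)\mathbf 1\{\theta\in D\}\big].$$

*Proof.* Changing the signs of columns preserves the law of $A$ and the values of $v,v',\theta$. For each term of (3.1), at most one of the $2^{k+b}$ sign changes makes both normals positive. So we may replace the positivity conditions by a factor $2^{-k-b}$.

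Condition on the shared rows. Apply Lemma 2.3 in $E_1$ to the rows of $S\setminus S'$, and in $E_2$ to the rows of $S'\setminus S$. This produces the reference law with a weight which, by (2.5), is at most
$$4e^{-a(v^2+v'^2)/2}(1+2|z-vy|)(1+2|z-v'y'|).$$
By symmetry we may impose $v\le v'$, at the cost of a factor $2$. Then
$$|z-v'y'|^2\le|z-vy|^2=w^2+|z''|^2,$$
where $z''$ is the component of $z$ orthogonal to $y$ and $y'$. Its norm is independent of $(v,w,\theta)$, and $\mathbb E_0|z''|^2=(j-1)/r$. Averaging over it bounds the product of the last two factors by $Cj(1+w^2)$. Finally, $M_r\le n^{k+a}/(r!\,a!^2)$. ∎

**Lemma 3.3.** *For all $x>0$, we have $\mathbb P_0(\theta\le x)\le x^j$.*

*Proof.* Write $P_F$ for the orthogonal projection on a subspace $F$. A Beta variable with second parameter $0$ is understood to equal $1$. Then $\cos^2\theta$ is the product of $|P_{E_2}y|^2$ and an independent $\mathrm{Beta}(\frac12,\frac a2)$ variable.

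We claim that $|P_{E_2}y|^2$ is stochastically dominated by $\mathrm{Beta}(\frac{a+1}2,\frac b2)$. We may assume $b\ge1$. Let $U=\mathbb R^{T\setminus T'}$. Since $E_2$ is the orthogonal complement of $P_EU$ in $E$, the quantity $|P_{E_2}y|$ is the distance from $y$ to $P_EU$.

The law of $(E,y)$ is invariant under orthogonal transformations of $\mathbb R^T$. So we may replace $U$ by the span of $b$ independent standard Gaussian vectors $\xi_l\in\mathbb R^T$. Given $(E,y)$, we have $P_E\xi_l=\gamma_ly+\zeta_l$, where the $\gamma_l$ are standard Gaussian and independent of the $\zeta_l$. The $\zeta_l$ are Gaussian in $E\cap y^\perp$ with covariance at most the identity. The squared distance is
$$\min_{u\in\mathbb R^b}\ \Big(1-\sum_l u_l\gamma_l\Big)^2+\Big|\sum_l u_l\zeta_l\Big|^2 .$$
The $\zeta_l$ are the images of standard Gaussian vectors under one contraction. Removing the contraction can only increase the minimum. It then becomes the squared distance from a unit vector of $\mathbb R^{j+1}$ to a uniform subspace of dimension $b$. This proves the claim.

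By the product rule for Beta variables, $\sin^2\theta$ stochastically dominates $\mathrm{Beta}(\frac j2,\frac12)$. A change of scale in the Beta integral gives $\mathbb P(\mathrm{Beta}(\frac j2,\frac12)\le x^2)\le x^j$. ∎

### 3.2 Localization for general overlaps

**Proposition 3.4.** *There is an absolute constant $C_0$ such that*
$$W(r,s)W(s,r)\le\lambda\Big(\frac{C_0k}{L\sqrt{rs}}\Big)^{j}.$$

*Proof.* Let
$$Q=\sqrt k\,(2\pi)^{(k+a)/2}L^{k+a-1}(k+a-1)!.$$
In the definition of $q$, bound $e^{-av'^2/2}$ by $e^{-av^2/2}$ and $\Phi_\theta(v,v')$ by $\Phi(v)$. Note that $r+2a=k+a$, and that $\mathbb E_0[(1+w^2)\mathbf 1\{w\ge x\}]\le Ce^{-rx^2/4}$ for $x\ge0$. Lemma 2.2(1) and (2.3) give
$$q(\theta)\le CQ\,e^{-rL^2\theta^2/64}.\tag{3.3}$$

Suppose first that $r\ge k/2$. For $L\theta\le1$, split according to whether $w\le1$. Lemma 2.2(2) and (2.3) give
$$q(\theta)\le CQ\big((1+cL\theta)^{-k}+e^{-r/4}\big).$$
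Combined with (3.3) for $L\theta\ge1$, this yields $q(\theta)\le CQe^{-ckL\theta}$ for every $\theta$. By Lemma 3.3,
$$\mathbb E_0q(\theta)\le CQ\,j!\,(ckL)^{-j}.$$

If instead $r<k/2$, then $j>k/2$. Now (3.3) and Lemma 3.3 give
$$\mathbb E_0q(\theta)\le CQ\,\Gamma(1+j/2)\big(8/(L\sqrt r)\big)^j.$$

In both cases $\mathbb E_0q(\theta)\le C^jQ\,(j/(kL))^j(k/r)^{j/2}$. Insert this in Lemma 3.2, and use Proposition 2.4 together with $k(k+a-1)!/r!\le(2k)^{2a}$. We obtain
$$W(r,s)\le\mu\,C^j\,\frac{k^{2a}L^a}{a!^2}\Big(\frac j{kL}\Big)^j\Big(\frac kr\Big)^{j/2}.$$
The error in (3.2) has been absorbed, since the right side exceeds $e^{-L^3}$. Multiply by the same bound for $W(s,r)$ and use $j^j/(a!\,b!)\le(2e)^j$. ∎

### 3.3 Localization for small overlaps

Fix an absolute constant $K\ge2$ so large that
$$\frac{C_0k}{L\sqrt{K}}\le\frac{k}{2k_*}.\tag{3.4}$$
This is possible because $k_*/L$ is constant. For overlaps bounded by $K$ we need the exact exponential rate.

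**Proposition 3.5.** *Suppose that $k\ge L/(2C_0)$ and $1\le r,s\le K$. Then*
$$W(r,s)\le L^C\Big(\frac{2\pi k}{er}\Big)^k.\tag{3.5}$$
*Moreover,*
$$W(1,1)\le(1+o(1))\,\Sigma+C^kk^{k/2}.\tag{3.6}$$

*Proof.* Let $\theta_0=k^{1/4}/L$ and $\delta=e^{-\sqrt k/32}$.

*Small angles.* Lemmas 3.2 and 3.3 and the bound (3.3) give
$$W_{(0,\theta_0]}\le C^k\frac{(k+a)!}{a!^2}L^{k+a-1}\theta_0^{\,j}\le C^kk^{k/2},\tag{3.7}$$
because $k+a-1-j=s-1$ and $j\le2k$.

*Large angles.* Let $\theta>\theta_0$ and $v_0\le v\le v'$. By Lemma 2.2(3),
$$\Phi_\theta(v,v')^{n-2k}\le\exp\big(-(1-\delta)(n-2k)(\bar\Phi(v)+\bar\Phi(v'))\big).\tag{3.8}$$
With $\tau=\tan(\theta/2)$, we have $w=w_1+w_2$, where
$$w_1=\frac{(v+v')\tau}2,\qquad w_2=\frac{v'-v}{2\tau},\qquad v^2+w^2=\frac{v^2+v'^2}{2}+w_1^2+w_2^2 .$$
Given $\theta$, the density of $(v,v')$ is $\frac r{2\pi\sin\theta}e^{-r(v^2+w^2)/2}$. Also $1/\sin\theta\le C(L+w_1)$ and $w_1\ge v_0|y-y'|/2$. Hence
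$$\frac{1+w^2}{\sin\theta}\,e^{-r(w_1^2+w_2^2)/2}\le L^Ce^{-r(1-L^{-2})w_1^2/2}\le L^Ce^{-\nu|y-y'|^2},$$
where $\nu=r(1-L^{-2})v_0^2/8$.

What remains of the integrand factorizes in $v$ and $v'$. Apply (2.3) to each variable, with $m=k-r/2$ and $\gamma=1-\delta$. This gives
$$q(\theta)\le L^C(2\pi L^2)^k\,k!^2\,e^{-\nu|y-y'|^2}.\tag{3.9}$$

Let $d=a+1-s=k-O(1)$. Choose subspaces
$$F\subset E_1\cap\mathbb R^{T\setminus T'},\qquad F'\subset E_2\cap\mathbb R^{T'\setminus T}$$
of dimension $d$, depending only on $E$. Then $|y-y'|^2\ge|P_Fy|^2+|P_{F'}y'|^2$. The two terms are independent $\mathrm{Beta}(\frac d2,\frac s2)$ variables, each at most $x$ with probability at most $k^Cx^{d/2}$. By Stirling's formula and (2.1),
$$\mathbb E_0e^{-\nu|y-y'|^2}\le k^C\,\Gamma(1+d/2)^2\,\nu^{-d}\le L^C\Big(\frac{4k}{erL^2}\Big)^k.$$
Together with Lemma 3.2, (3.2), (3.7) and (3.9), this proves (3.5).

*The overlap $(1,1)$.* Take $S\cap S'=T\cap T'=\{1\}$. The submatrices of $A$ indexed by $S\times T$ and $S'\times T'$ are independent given $A_{11}$. So, in the notation of (3.1),
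$$\Sigma=n\binom{n-1}{k-1}^2\,\mathbb E\sum\mathbf 1\{y>0,\ y'>0\}\big(\Phi(v)\Phi(v')\big)^{n-k}.$$
Suppose that $\theta>\theta_0$ and $v,v'\ge v_0$. Since $\delta L^4\to0$, (3.8) gives, uniformly,
$$\Phi_\theta(v,v')^{n-2k}\le(1+o(1))\big(\Phi(v)\Phi(v')\big)^{n-k}.$$
As $M_1\le n\binom{n-1}{k-1}^2$, we get $W_{(\theta_0,\pi)}\le(1+o(1))\Sigma$. Adding (3.7) and the error in (3.2) proves (3.6). ∎

## 4 The $L^2$ profile of the score

In this section $k\ge k_*$. We determine which payoffs carry the second moment of $f$. To this end, consider the probability density
$$\chi(x)=\frac{n\,f(x)^2\varphi(x)}{\Sigma}.$$
Write $\varphi_{m,\rho}$ for the Gaussian density with mean $m$ and variance $\rho$.

**Proposition 4.1.** *We have*
$$\Sigma=(2\pi k/e)^k\exp\big(O(\log L+k^2/L^2)\big).\tag{4.1}$$
*Moreover, there is $\rho_0\sim2k/L^2$ such that, with $m_0=L\sqrt{1-\rho_0^2}$,*
$$\|\chi-\varphi_{m_0,\rho_0}\|_1\to0.\tag{4.2}$$

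*Proof.* Let $S=T=\{1,\dots,k\}$, let $g$ be the density of $A_{11}$ given $\alpha_{S,T}$, and put $h=g/\sqrt\varphi$. Bayes' formula gives $f\varphi=(k\mu/n)g$. Thus
$$\Sigma=\frac{k^2\lambda}{n}\|h\|_2^2,\qquad \chi=\frac{h^2}{\|h\|_2^2}.\tag{4.3}$$

*Step 1. A mixture representation.* Apply Lemma 2.3 with $z$ equal to the first row. Given $\alpha_{S,T}$, the normal $y$ is uniform on the positive part of the sphere, and $v$ has density proportional to $\varphi^k\Phi^{n-k}$. Given $y$ and $v$, the vector $z-vy$ has the standard Gaussian law on $y^\perp$ weighted by $\kappa/\sqrt k$. Writing $y_1=\cos\psi$, we get
$$A_{11}=v\cos\psi+\zeta\sin\psi,$$
with $v,\psi,\zeta$ independent. The density of $\psi$ is proportional to $\sin^{k-2}\psi$ on $(0,\pi/2)$.

The density of $\zeta$ is $\varphi\,\omega$, where $\omega$ is the Gaussian average of $\kappa/\sqrt k$ over all coordinates but one. So $\omega$ is even, convex and $2/\sqrt k$-Lipschitz, and $\int\varphi\,\omega=1$. In particular $\frac12\le\omega(\sqrt k)\le4$.

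It follows that $h=\mathbb E\,h_{v,\psi}$, where the expectation is over $(v,\psi)$ and
$$h_{v,\psi}(x)=\frac{\varphi(\zeta_x)\,\omega(\zeta_x)}{\sin\psi\,\sqrt{\varphi(x)}},\qquad \zeta_x=\frac{x-v\cos\psi}{\sin\psi}.$$
Define $\rho\in(0,1)$ by $\sin^2\psi=2\rho/(1+\rho)$. Completing the square gives
$$h_{v,\psi}(x)=R\,\omega(\zeta_x)\sqrt{\varphi_{m,\rho}(x)},\qquad m=v\sqrt{1-\rho^2},\qquad R=\frac{\rho^{1/4}}{\sin\psi}\,e^{v^2(1-\rho)/4}.\tag{4.4}$$
At $x=m+\sqrt\rho\,u$ we have
$$\zeta_x=v\sqrt{\rho(1-\rho)/2}+u\sqrt{(1+\rho)/2}.\tag{4.5}$$
Consequently $\|h_{v,\psi}\|_2\le C(1+|v|)R$.

*Step 2. Concentration of the mixture.* Let $\ell=k/2-5/4$ and
$$\Lambda(\rho)=\Big(\frac{2\rho}{1+\rho}\Big)^{\ell}e^{-L^2\rho/4}.$$
On $(0,1)$ we have $-\ell/\rho^2\le(\log\Lambda)''\le-3\ell/(4\rho^2)$. The maximizer $\rho_0$ solves $\rho_0(1+\rho_0)=4\ell/L^2$, so $\rho_0\sim2k/L^2$. Dropping the denominator $1+\rho$ gives an upper bound for the maximum, and evaluating at $4\ell/L^2$ gives a lower bound. Together they show that
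$$\Lambda(\rho_0)^2=\Big(\frac{4k}{eL^2}\Big)^k\exp\big(O(\log L+k^2/L^2)\big).\tag{4.6}$$

Consider the event
$$G=\Big\{1\le t(v)\le L^4,\quad |\rho/\rho_0-1|\le(\log L)/\sqrt k\Big\}.$$
We claim that
$$\mathbb E[R\mathbf 1_G]=L^{O(1)}\sqrt n\,\Lambda(\rho_0),\qquad \mathbb E\big[(1+|v|)R\mathbf 1_{G^c}\big]=o\big(\mathbb E[R\mathbf 1_G]\big).\tag{4.7}$$
There are three ranges of $t=t(v)$.

- *The range $1\le t\le L^4$.* It has probability $1-o(1)$ by (2.2) and (2.4), and there $|v^2-L^2|\le C\log L$. So the product of $R$ and the density of $\psi$ is $L^{O(1)}\sqrt n\,\Lambda(\rho)$, uniformly in $\psi$. We have $\Lambda(\rho)\ge c\Lambda(\rho_0)$ when $|\rho/\rho_0-1|\le1/k$. We also have $\Lambda(\rho)\le e^{-c\log^2L}\Lambda(\rho_0)$ when $\rho$ violates the condition in $G$. This proves the first part of (4.7) and handles this range in the second.
- *The range $t<1$.* Here $v\ge v_0$, so the average of $R$ over $\psi$ is at most $L^Ce^{v^2/4}\Lambda(\rho_0)$. Moreover $(1+v)e^{v^2/4}n\varphi(v)\le L^C\sqrt n$ and $n\varphi(v)\le2L$. By (2.4), the contribution is at most $L^C\sqrt n\,\Lambda(\rho_0)\,2^k/(k-1)!$, which is negligible.
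- *The range $t>L^4$.* The contribution is at most $n^{Ck}e^{-L^4/2}$, which is negligible by (4.6).

This proves (4.7).

*Step 3. Conclusion.* Uniformly on $G$, we have $\rho/\rho_0\to1$ and $v\sqrt{\rho(1-\rho)/2}\sim\sqrt k$. Also
$$\frac{|m-m_0|}{\sqrt{\rho_0}}\le C\Big(\frac{\log L}{\sqrt k}+\frac{k\log L}{L^2}\Big)\to0.$$
By (4.4), (4.5) and the Lipschitz bound on $\omega$, it follows that uniformly on $G$,
$$\big\|h_{v,\psi}/R-\omega(\sqrt k)\sqrt{\varphi_{m_0,\rho_0}}\big\|_2\to0.$$
Minkowski's inequality and (4.7) now give
$$\Big\|\frac{h}{\mathbb E[R\mathbf 1_G]}-\omega(\sqrt k)\sqrt{\varphi_{m_0,\rho_0}}\Big\|_2\to0.$$
In view of (4.3), this proves (4.2). It also gives $\Sigma=L^{O(1)}\lambda\,\Lambda(\rho_0)^2$. Since $\lambda=L^{O(1)}(\pi L^2/2)^k$, (4.1) follows from (4.6). ∎

## 5 Proofs of the main results

Write $x_{r,s}=C_0k/(L\sqrt{rs})$ and $j=2k-r-s$. By Lemma 3.1, the terms of $\Delta$ with $rs=0$ total at most $n^{-1+o(1)}$.

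### 5.1 Results below the threshold

*Proof of Theorem 1.1.* We first show that
$$\Delta=O(\lambda/L).\tag{5.1}$$
Let $r,s\ge1$ and $j\ge1$. Then $x_{r,s}\le2C_0j/L$. Indeed, either $j\le k/2$, in which case $r,s\ge k/2$, or else $k<2j$. There are at most $j+1$ overlaps for each $j$. By Proposition 3.4, the overlaps with $x_{r,s}\le1/2$ contribute at most
$$\lambda\sum_{j\ge1}(j+1)\frac{2C_0j}{L}\,2^{1-j}=O(\lambda/L).$$

If $x_{r,s}>1/2$, then $k>L/(2C_0)$. Also $rs<K$, by (3.4) and $k\le k_*$. By (3.5) and (2.6), each of these boundedly many terms is at most
$$L^C\lambda\,(k/k_*)^{2k}\le L^C\lambda\,e^{-c(k_*-k)}.$$
This is at most $\lambda/L$ when the constant in the theorem is large enough, which proves (5.1). The variance estimate follows from (2.7) and (2.8).

We now use the Chen–Stein bound in the following form [1, Theorem 1]. Let $(I_u)$ be finitely many indicators with total mean $\lambda$. Suppose that each $I_u$ is independent of the family indexed outside a set $\mathcal B_u\ni u$. Then
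$$d_{TV}\Big(\sum_uI_u,\mathrm{Poisson}(\lambda)\Big)\le\frac1\lambda\Big(\sum_u\sum_{u'\in\mathcal B_u}\mathbb EI_u\,\mathbb EI_{u'}+\sum_u\sum_{u'\in\mathcal B_u\setminus\{u\}}\mathbb E[I_uI_{u'}]\Big).$$
Take as neighbours the pairs of supports with overlap other than $(0,0)$. The right side becomes $(\Delta'+\Delta)/\lambda=O(1/L)$.

For $k\ge2$ we have $\lambda\ge\log n$. The last assertion then follows from the Berry–Esseen bound for the Poisson law. ∎

### 5.2 Results above the threshold

*Proof of Theorem 1.2.*

*Upper bound for the variance.* By (2.6) and (4.1),
$$\Sigma^2/\lambda=(k/k_*)^{2k}\exp\big(O(\log L+k^2/L^2)\big).\tag{5.2}$$
For $k\le2k_*$ this is at least $L^{-C}e^{2(k-k_*)}$. For $k\ge2k_*$ it is at least $4^ke^{-o(k)}$. If the constant in the theorem is large enough, we therefore have
$$\Sigma^2\ge L^5\lambda.\tag{5.3}$$

By Proposition 3.4, (3.4), (5.2) and (5.3), the terms of $\Delta$ with $rs\ge K$ total at most
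$$k^2\lambda\big(1+4^{-k}(k/k_*)^{2k}\big)=o(\Sigma^2).$$
By (3.5) and (4.1), the terms with $1<rs<K$ total at most $L^C2^{-k}(2\pi k/e)^{2k}=o(\Sigma^2)$. By (3.6) and (4.1), $W(1,1)^2\le(1+o(1))\Sigma^2$. Hence
$$\operatorname{Var}N\le(1+o(1))\Sigma^2.\tag{5.4}$$

*Approximation by the scores of the cells.* Let
$$Y=\sum_{i,l=1}^n f(A_{il})f(B_{il}).$$
The summands are independent, so
$$\operatorname{Var}Y=\Sigma^2-k^4\lambda^2/n^2=\Sigma^2-o(1).$$

The indicator $I_{S,T}$ is independent of $(A_{11},B_{11})$ unless $1\in S$ or $1\in T$. Such supports form a proportion at most $2k/n$ of all supports. By the definition of $f$,
$$\sum_{S\ni1,\ T\ni1}\mathbb E\big[I_{S,T}f(A_{11})f(B_{11})\big]=\Sigma^2/n^2.$$
The expectations of the products for the other dependent supports are nonnegative. Discarding them gives
$$\operatorname{Cov}(N,Y)\ge\Sigma^2-n^2\cdot\frac{2k\lambda}{n}\cdot\frac{k^2\lambda}{n^2}=\Sigma^2-o(1).$$
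Together with (5.4), this yields
$$\operatorname{Var}(N-Y)=o(\Sigma^2),\qquad \operatorname{Var}N\sim\Sigma^2.\tag{5.5}$$
The assertions on the variance now follow from (4.1) and (5.3).

*The limit law.* Put $X=f(A_{11})f(B_{11})/\Sigma$ and $\vartheta_n=\Phi(k^{3/2}/\log n)\in[\frac12,1]$. Since $n^2\mathbb EX^2=1$, the formula $d\mathbb P^*=n^2X^2\,d\mathbb P$ defines a probability measure. Under it, $A_{11}$ and $B_{11}$ are independent with density $\chi$.

Write $A_{11}=m_0+\sqrt{\rho_0}\,U$. By (4.2), under $\mathbb P^*$ the variable $U$ is asymptotically standard Gaussian, and $\chi(A_{11})/\varphi_{m_0,\rho_0}(A_{11})\to1$ in probability. Since $f^2/\Sigma=\chi/(n\varphi)$, we get
$$\log\frac{f(A_{11})^2}{\Sigma}=\frac{A_{11}^2-L^2}{2}+O_{\mathbb P^*}(\log L)=-(1+o(1))\frac{k^2}{\log n}+\sqrt{2k}\,U+o_{\mathbb P^*}(\sqrt k).$$
The same holds for $B_{11}$, with an independent variable $U'$. Therefore
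$$\frac{\log X}{\sqrt k}=\frac{U+U'}{\sqrt2}-(1+o(1))\frac{k^{3/2}}{\log n}+o_{\mathbb P^*}(1).$$
It follows that, for every fixed $x\in(0,\infty)$,
$$n^2\,\mathbb E\big[X^2\mathbf 1\{X\le x\}\big]=\mathbb P^*(X\le x)=\vartheta_n+o(1).\tag{5.6}$$

For $x>1$, we have
$$n^2\,\mathbb E\big[X\mathbf 1\{X>1\}\big]\le\mathbb P^*(1<X\le x)+1/x.$$
By (5.6), the left side tends to zero. So, up to an error that vanishes in $L^1$, the variable $(Y-\mathbb EY)/\Sigma$ is the centered sum of $n^2$ independent copies of $X\mathbf 1\{X\le1\}$.

Since $n\mathbb EX=k^2\lambda/(n\Sigma)\to0$, this sum has variance $\vartheta_n+o(1)$. Lindeberg's condition holds, because (5.6) gives $n^2\mathbb E[X^2\mathbf 1\{\varepsilon<X\le1\}]\to0$ for every $\varepsilon>0$. Hence
$$\frac{Y-\mathbb EY}{\Sigma\sqrt{\vartheta_n}}\ \longrightarrow\ \mathcal N(0,1)\quad\text{in law}.$$
By (5.5), the same holds for $(N-\lambda)/\sqrt{\vartheta_n\operatorname{Var}N}$. ∎

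## 6 Concluding remarks

The following cases are not covered by our results.

- *The critical window.* We have not determined the law of $N$ when $|k-k_*|=O(\log\log n)$. We expect $N-\lambda$ to be asymptotically Gaussian there, with variance $\lambda+\Sigma^2/2$. A proof would need the asymptotic independence of the Poisson fluctuations and of $Y$.
- *Larger supports.* Condition (1.1) keeps $\lambda$ below every power of $n$. Without it, Lemma 3.1 no longer disposes of the pairs that share only rows or only columns. Our method says nothing about the total number of equilibria, whose mean comes from supports of size proportional to $n$ [8].
- *Other payoff laws.* The Poisson law for pure equilibria holds for every continuous payoff distribution. For $k\ge2$ even the mean depends on the distribution, and our proofs use Gaussian rotation invariance throughout. The analogue of $k_*$ for uniform payoffs remains to be found.
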